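\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\amax}{a_{\max}}
\newcommand{\bmax}{b_{\max}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{A Pigeonhole Proof of the Parameterized Solution Bound\\ for Quantifier-Free Presburger Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Seshia and Bryant proved that a satisfiable quantifier-free Presburger formula has a small solution when all but a few of its constraints are difference constraints. Their proof estimates the minors of the constraint matrix and then applies a general theorem on integer linear programs. We give a direct proof, about a page long, that uses only rounding and the pigeonhole principle. Among the rounded, scaled-down copies of a large solution, two must make the same rounding error in every non-difference constraint. Subtracting their difference from the solution gives a smaller one. The argument relies on no earlier theorem, and its bound is smaller than that of Seshia and Bryant by a factor of $n+2$, where $n$ is the number of variables.
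\end{abstract}

\section{Introduction}
\label{sec:intro}

A formula of \emph{quantifier-free Presburger arithmetic} (QFP) is a Boolean combination of linear constraints over integer variables. If such a formula is satisfiable, it has a solution of polynomial bit length~\cite{BT76,GS78,Pap81}. One can therefore decide it by replacing each variable with a bit-vector and calling a SAT solver. Whether this is practical depends on how long the bit-vectors have to be.

Seshia and Bryant~\cite{SB05} found that the formulas arising in software verification consist mostly of \emph{difference constraints}, which compare $x_p-x_q$ or $\pm x_p$ with a constant. Suppose that a formula has $n$ variables and $m$ constraints, of which $k$ are not difference constraints, and that each of these $k$ mentions at most $w$ variables. Let $\amax$ and $\bmax$ be the largest absolute values of a coefficient and of a constant term, and put
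\begin{equation}
\label{eqn:delta}
s=\min(n+1,m),\qquad \Delta=s\,(\bmax+1)\,(\amax\,w)^k .
\end{equation}
Their main theorem says that if the formula is satisfiable, then it has a solution bounded by $(n+2)\Delta$. Only the $k$ non-difference constraints contribute to the exponent.

This paper offers the following.
\begin{itemize}
\item We prove the theorem from first principles, with $\Delta$ in place of $(n+2)\Delta$. The proof uses no determinants, polyhedra, slack variables or total unimodularity.
\item We show that counting arguments of the same kind give two refinements stated in~\cite{SB05}: the exponent can be capped at $n+1$, and an auxiliary ``zero'' variable need not be counted in $\amax$ and $w$.
\end{itemize}

\medskip\noindent
\textbf{Related Work.}
The earlier arguments that bear on this bound are of three kinds.
\begin{itemize}
\item \emph{Bounds through minors.}
The proof in~\cite{SB05} rests on a theorem of Borosh, Flahive and Treybig~\cite{BT76,BFT86}. The shortest previous route we know replaces that theorem by the bound of von zur Gathen and Sieveking~\cite{GS78}, in its textbook form~\cite[Chapter~17]{Sch86}. Written out, this route needs the decomposition of a polyhedron into a polytope and a cone, Carath\'eodory's theorem and Cramer's rule. It then needs the total unimodularity of incidence matrices and an expansion of the minors. Veselov~\cite{Ves08} proved a sharp bound in terms of minors, conjectured by Borosh and Treybig. Combined with the estimate in~\cite{SB05}, his theorem also removes the factor $n+2$. Our contribution is thus the proof rather than the value $\Delta$.

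\item \emph{Bounds through counting.}
The argument closest to ours is Pottier's~\cite{Pot91}, for minimal solutions of homogeneous equations. He follows a lattice path along the segment from the origin to a solution, and finds two points with the same image under the constraint matrix. We borrow this idea, which is in the spirit of Dirichlet's approximation theorem. Pottier's bound, however, has a factor for every independent equation, including those that come from difference constraints. Eisenbrand and Weismantel~\cite{EW20} obtain such a path from the Steinitz lemma. Aprile et al.~\cite{AFJ25} extend their method to a totally unimodular system with a few extra rows, by working with the circuits of the unimodular part.

\item \emph{Arguments for difference constraints alone.}
For $k=0$, a small solution is obtained by closing the large gaps between the values of the variables; see~\cite{BLS02} and~\cite[Section~4.2]{SB05} for bounds in this case. Rounding all variables with one common shift is a standard way to respect difference constraints~\cite{BTV99}. Choosing a shift so that a grid avoids short intervals is familiar from approximation schemes~\cite{HM85}.
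\end{itemize}
Our proof joins the last two kinds. It rounds each point of the segment with its own shift, chosen so that the difference constraints take no part in the pigeonhole count. We are not aware of an earlier use of this combination.

\medskip\noindent
\textbf{Outline of the paper.}
Section~\ref{sec:background} fixes notation and states the theorem of Seshia and Bryant. Section~\ref{sec:main} contains the whole proof. The two refinements are proved in Section~\ref{sec:improvements}, and Section~\ref{sec:concl} discusses sharpness.

\section{Background}
\label{sec:background}

\subsection{Preliminaries}
\label{sec:prelim}

Let $\Phi$ be a Boolean combination of $m\ge1$ constraints in the integer variables $x_1,\dots,x_n$. The $i$th constraint compares $\va_i\cdot\vx=\sum_j a_{i,j}x_j$ with an integer $b_i$ by one of $<,\le,=,\ge,>$. Here $\va_i$ is a non-zero integer vector. Solutions are always integral, and $\{r\}=r-\lfloor r\rfloor$ denotes the fractional part of $r$.

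As in~\cite{SB05}, we introduce a \emph{zero variable} $x_0$ by substituting $x_j-x_0$ for each $x_j$. Every difference constraint then has a left-hand side $x_p-x_q$, and
\begin{equation}
\label{eqn:zerosum}
\sum_{j=0}^n a_{i,j}=0\qquad(1\le i\le m).
\end{equation}
Adding a constant to all the variables now preserves solutions, so a satisfiable formula has a non-negative solution. A solution in $[0,d]^{n+1}$ gives a solution of the original formula in $[-d,d]^n$. Except in Section~\ref{sec:nozero}, the parameters $\amax$ and $w$ are measured after the substitution, as they are in the main theorem of~\cite{SB05}.

We first treat conjunctions, in the following form.

\begin{definition}
Let $B\ge1$ be an integer. A \emph{system} is a conjunction
\begin{equation}
\label{eqn:system}
\va_i\cdot\vx\bowtie_i b_i\quad(1\le i\le m),
\qquad\text{where ${\bowtie_i}\in\{\le,=,\ge\}$ and $0\le b_i\le B$.}
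\end{equation}
Each difference constraint of a system reads $x_p\bowtie_i x_q+b_i$. We call $q$ its \emph{anchor}.
\end{definition}

There are at most $s=\min(n+1,m)$ distinct anchors. We number the non-difference constraints $1,\dots,k$ and put
\[
N=\prod_{i=1}^k\|\va_i\|_1\le(\amax\,w)^k ,
\]
where $\|\va_i\|_1=\sum_j|a_{i,j}|$, and $N=1$ if $k=0$.

\subsection{Previous Results}

The result to be reproved is the following, with $\Delta$ as in~\eqref{eqn:delta}.

\begin{theorem}[{Seshia and Bryant~\cite[Theorem~7]{SB05}}]
\label{thm:sb}
A satisfiable formula $\Phi$ has a solution with all entries in $[0,(n+2)\Delta]$.
\end{theorem}

In~\cite{SB05}, the number $\Delta$ arises as a bound on the minors of an augmented constraint matrix. We use neither that bound nor any other result cited above.

\section{Main Theoretical Results}
\label{sec:main}

We shrink a solution by applying one non-decreasing function to all of its entries. Section~\ref{sec:diff} describes a family of such functions that preserve the difference constraints. Section~\ref{sec:general} finds a member of the family that preserves the other constraints as well.

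\subsection{Shrinking a Solution of the Difference Constraints}
\label{sec:diff}

Fix a solution $\vx$ of~\eqref{eqn:system} with $M=\max_j|x_j|\ge1$. For an integer $t$ with $0\le t\le M$, a \emph{staircase of height $t$} is a function on $\Z$ of the form
\[
h_t(v)=\lfloor tv/M+\theta_t\rfloor,\qquad\text{with \emph{shift} }\theta_t\in[0,1).
\]
It rises by $0$ or $1$ from each integer to the next, and $h_t(0)=0$, $h_t(\pm M)=\pm t$. Hence, for any two staircases of heights $u<t$, the function
\begin{equation}
\label{eqn:f}
f(v)=v-h_t(v)+h_u(v)
\end{equation}
is non-decreasing, with $f(0)=0$ and $f(\pm M)=\pm(M-t+u)$.

Call a staircase \emph{flat} if it is constant on $[x_q,x_q+B]$ for every anchor $q$.

\begin{lemma}
\label{lem:flat}
\textup{(a)} If $sBt<M$, there is a flat staircase of height $t$.

\noindent
\textup{(b)} If $h_u$ and $h_t$ are flat, then the values $y_j=f(x_j)$ satisfy all the difference constraints.
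\end{lemma}

\begin{proof}
(a) An anchor $q$ rules out the shifts $\theta$ with $\{tx_q/M+\theta\}\ge1-Bt/M$. These form a subset of $[0,1)$ of length $Bt/M$. At most $s$ such sets cannot cover $[0,1)$.

(b) Apply the non-decreasing function $f$ to both sides of $x_p\bowtie_i x_q+b_i$. Flatness gives $f(x_q+b_i)=f(x_q)+b_i$, so $y_p\bowtie_i y_q+b_i$.
\end{proof}

\subsection{Bounds for a System with Non-Difference Constraints}
\label{sec:general}

\begin{theorem}
\label{thm:system}
A satisfiable system~\eqref{eqn:system} has a solution with all entries in $[0,sBN]$.
\end{theorem}

\begin{proof}
Take a non-negative solution $\vx$ whose largest entry $M$ is as small as possible, and suppose that $M>sBN$. By Lemma~\ref{lem:flat}(a), there are flat staircases $h_0,h_1,\dots,h_N$.

For $1\le i\le k$, define the rounding error of $h_t$ in the $i$th constraint by
\begin{equation}
\label{eqn:error}
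E_i(t)=\Bigl\lfloor \frac{t\,(\va_i\cdot\vx)}{M}\Bigr\rfloor-\sum_j a_{i,j}\,h_t(x_j)
=\Bigl\lfloor\,\sum_j a_{i,j}\Bigl\{\frac{t x_j}{M}+\theta_t\Bigr\}\Bigr\rfloor .
\end{equation}
The two expressions agree because $\sum_j a_{i,j}\theta_t=0$ by~\eqref{eqn:zerosum}. The last sum lies strictly between the sum of the negative entries of $\va_i$ and the sum of its positive entries. These are integers at distance $\|\va_i\|_1$, so $E_i(t)$ has at most $\|\va_i\|_1$ possible values. The vector $(E_1(t),\dots,E_k(t))$ therefore has at most $N$ possible values, and two of the $N+1$ heights, say $u<t$, give the same vector.

Let $f$ be the function~\eqref{eqn:f} for these two heights, and put $y_j=f(x_j)$. Then $0\le y_j\le f(M)<M$, and $\vy$ satisfies the difference constraints by Lemma~\ref{lem:flat}(b). For $i\le k$, the equality $E_i(t)=E_i(u)$ says that
\[
\va_i\cdot\vy=g(\va_i\cdot\vx),\qquad\text{where }g(v)=v-\lfloor tv/M\rfloor+\lfloor uv/M\rfloor .
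\]
The function $g$ is non-decreasing, since it is~\eqref{eqn:f} with both shifts zero. Also $g(b_i)=b_i$, since $0\le ub_i\le tb_i\le NB<M$. Applying $g$ to both sides of $\va_i\cdot\vx\bowtie_i b_i$ gives $\va_i\cdot\vy\bowtie_i b_i$. So $\vy$ is a solution, contrary to the choice of $M$.
\end{proof}

\subsection{Bounds for Arbitrary Formulas}
\label{sec:formulas}

We pass from systems to formulas as in~\cite{SB05}, by fixing the truth value of every constraint. The result contains Theorem~\ref{thm:sb}.

\begin{theorem}
\label{thm:formula}
A satisfiable formula $\Phi$ has a solution with all entries in $[0,\Delta]$, where
$\Delta=s\,(\bmax+1)\,(\amax\,w)^k$.
\end{theorem}

\begin{proof}
Fix a solution of $\Phi$. For each $i$, it satisfies exactly one of
\[
\va_i\cdot\vx\le b_i-1,\qquad \va_i\cdot\vx=b_i,\qquad \va_i\cdot\vx\ge b_i+1 .
\]
Record that condition, multiplied by $-1$ if its right-hand side is negative. The $m$ recorded conditions form a satisfiable system with $B=\bmax+1$ and the same $n$, $k$, $w$ and $\amax$. They determine the truth value of every constraint of $\Phi$, so every solution of the system satisfies $\Phi$. Theorem~\ref{thm:system} provides one with entries between $0$ and $sBN\le\Delta$.
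\end{proof}

Thus $\lceil\log_2(\Delta+1)\rceil$ bits per variable suffice.

\begin{remark}
The proof gives the bound $s\,(\bmax+1)\prod_{i\le k}\|\va_i\|_1$, in which each non-difference constraint is charged only for its own coefficients. This includes the row-by-row estimate of~\cite[Section~4.3.2]{SB05}. An equality counts as a single constraint.
\end{remark}

\section{Improvements}
\label{sec:improvements}

Seshia and Bryant refine their theorem in two further ways that depend on the minors. We show that these do not need determinants either. Both propositions below pass from systems to formulas exactly as in Section~\ref{sec:formulas}.

\subsection{Dealing with Many Non-Difference Constraints}
\label{sec:many}

A remark at the end of~\cite[Section~3]{SB05} replaces the exponent $k$ by $\min(k,n+1)$. To obtain this, we apply the pigeonhole principle to the variables instead of the constraints. This is Dirichlet's argument, used here to preserve the signs of linear forms in the manner of Frank and Tardos~\cite{FT87}.

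\begin{proposition}
\label{prop:many}
Consider a system in $\nu\ge2$ variables with $\|\va_i\|_1\le W$ for all $i$. Its rows need not sum to zero. If it has a solution, it has one with $\|\vx\|_\infty\le3\nu BW^{\nu-1}$. The same holds for non-negative solutions.
\end{proposition}

\begin{proof}
Put $\delta=(1-1/\nu)/W$ and $T=\lfloor\delta^{1-\nu}\rfloor\le3W^{\nu-1}$. Take a solution, or a non-negative solution, with $M=\|\vx\|_\infty$ minimal, and suppose that $M>\nu BT$.

One coordinate of $\vx/M$ is $\pm1$. In the other $\nu-1$ coordinates, taken modulo $1$, center an open cube of side $\delta$ at each point $t\vx/M$, $0\le t\le T$. The volumes add up to more than $1$, so two cubes meet. Subtracting their centers gives an integer $r$ with $1\le r\le T$ and a vector $\vz\in\Z^\nu$ with $\|\vz-r\vx/M\|_\infty<\delta$.

Put $\lambda=r/M<1/(\nu B)$ and $\vy=\vx-\vz$. Then $\|\vy-(1-\lambda)\vx\|_\infty<\delta<1$. Hence $\|\vy\|_\infty\le M-r$, and $\vy$ is non-negative if $\vx$ is. Moreover,
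\[
\bigl|(\va_i\cdot\vy-b_i)-(1-\lambda)(\va_i\cdot\vx-b_i)\bigr|\le W\delta+\lambda B<1 .
\]
So the integer $\va_i\cdot\vy-b_i$ is non-negative whenever $\va_i\cdot\vx-b_i$ is, and likewise non-positive. Thus $\vy$ is a smaller solution, a contradiction.
\end{proof}

Suppose that $k>n+1$, so that $s=n+1$. A non-difference row satisfying~\eqref{eqn:zerosum} has $\|\va_i\|_1\ge4$. Hence $W=\amax w$ is at least $4$ and bounds the norm of every row. With $\nu=n+1$, Proposition~\ref{prop:many} gives the bound $3sBW^n\le sBW^{n+1}$. Theorem~\ref{thm:formula} therefore holds with the exponent $\min(k,n+1)$.

\subsection{Leaving Out the Zero Variable}
\label{sec:nozero}

Introducing $x_0$ can increase $\amax$ and $w$. It is shown in~\cite[Section~4.3.1]{SB05} that their original values may be used if one searches the range $[-(n+2)\Delta,(n+2)\Delta]$. In this subsection, then, $\va_i\in\Z^n$ is the original row, and $N$ and $\Delta$ are computed from these rows. The symbol $x_0$ stands for the constant $0$, and serves only to write $\pm x_p$ as a difference. The shifts no longer cancel in~\eqref{eqn:error}, so we use a single shift for all heights.

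\begin{proposition}
\label{prop:nozero}
A satisfiable system~\eqref{eqn:system}, whose rows need not sum to zero, has a solution with $\|\vx\|_\infty\le2(s+k)BN$.
\end{proposition}

\begin{proof}
Take a solution with $M=\|\vx\|_\infty$ minimal, and suppose that $M>2(s+k)BN$. Let $\alpha_i=\sum_j a_{i,j}$. For $\theta\in[0,1)$, $0\le t<2N$ and $1\le i\le k$, put
\[
h_t(v)=\lfloor tv/M+\theta\rfloor,\qquad h_{t,i}(v)=\lfloor tv/M+\alpha_i\theta\rfloor .
\]
Call $t$ \emph{good} if $h_t$ is flat and every $h_{t,i}$ is constant on $[0,B]$. This is one condition for each anchor and one for each $i$. For uniformly random $\theta$, each condition fails with probability at most $Bt/M$, as in Lemma~\ref{lem:flat}(a). Indeed, $\{\alpha_i\theta\}$ is uniform if $\alpha_i\ne0$, and the condition on $h_{t,i}$ always holds if $\alpha_i=0$. The expected number of heights that are not good is thus at most $\sum_{t<2N}t/(2N)<N$. Fix an irrational $\theta$ with more than $N$ good heights.

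In place of~\eqref{eqn:error}, use
\[
E_i(t)=h_{t,i}(\va_i\cdot\vx)-\sum_j a_{i,j}h_t(x_j)=\Bigl\lfloor\,\sum_j a_{i,j}\{tx_j/M+\theta\}\Bigr\rfloor .
\]
The fractional parts lie in $(0,1)$, so $E_i(t)$ again has at most $\|\va_i\|_1$ possible values. Choose good heights $u<t$ with the same errors, and put $y_j=f(x_j)$ with $f$ as in~\eqref{eqn:f}. Then $y_0=0$ and $\|\vy\|_\infty<M$, and $\vy$ satisfies the difference constraints by Lemma~\ref{lem:flat}(b). For $i\le k$ we have $\va_i\cdot\vy=g_i(\va_i\cdot\vx)$, where $g_i(v)=v-h_{t,i}(v)+h_{u,i}(v)$ is non-decreasing. Finally, $g_i(b_i)=b_i$, because $h_{t,i}(b_i)=\lfloor\alpha_i\theta\rfloor=h_{u,i}(b_i)$. So $\vy$ is a smaller solution, a contradiction.
\end{proof}

Take $B=\bmax+1$, and let $n\ge2$. If $k\le n+1$, then $k\le s$, and Proposition~\ref{prop:nozero} gives a bound of at most $4\Delta\le(n+2)\Delta$. If $k>n+1$, Proposition~\ref{prop:many} applies with $\nu=n$ and $W=\amax w\ge2$, and gives a bound of at most $sBW^{n+1}$. For $n=1$, a satisfiable system plainly has a solution in $[-B,B]$. The two refinements can thus be used together.

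\section{Conclusions and Future Work}
\label{sec:concl}

Each factor of the Seshia--Bryant quantity $\Delta$ has a direct meaning in our proof. The factor $s\,(\bmax+1)$ bounds the total length of the intervals that must not be contracted. The factor $(\amax w)^k$ bounds the number of possible vectors of rounding errors.

For fixed $k$, the bound is sharp up to a constant factor. Given $a\ge2$, $b\ge0$ and $n>k$, consider the constraints
\[
x_j-x_{j-1}>b\quad(1\le j\le n-k),\qquad
x_j-x_0\ge a\,(x_{j-1}-x_0)\quad(n-k<j\le n).
\]
They are satisfiable and force $x_n-x_0\ge(n-k)(b+1)a^k$, while $sBN=n(b+1)(2a)^k$. We leave open whether a finer count of the rounding errors can remove the factor $2^k$ between the two.

\begin{thebibliography}{AFJ$^+$25}

\bibitem[AFJ$^+$25]{AFJ25}
M.~Aprile, S.~Fiorini, G.~Joret, S.~Kober, M.~T. Seweryn, S.~Weltge, and Y.~Yuditsky.
Integer programs with nearly totally unimodular matrices: the cographic case.
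In \emph{Proc. SODA}, 2025. arXiv:2407.09477.

\bibitem[BFT86]{BFT86}
I.~Borosh, M.~Flahive, and L.~B. Treybig.
Small solutions of linear Diophantine equations.
\emph{Discrete Mathematics}, 58:215--220, 1986.

\bibitem[BLS02]{BLS02}
R.~E. Bryant, S.~K. Lahiri, and S.~A. Seshia.
Modeling and verifying systems using a logic of counter arithmetic with lambda expressions and uninterpreted functions.
In \emph{Proc. CAV}, LNCS 2404, pages 78--92, 2002.

\bibitem[BT76]{BT76}
I.~Borosh and L.~B. Treybig.
Bounds on positive integral solutions of linear Diophantine equations.
\emph{Proc. Amer. Math. Soc.}, 55(2):299--304, 1976.

\bibitem[BTV99]{BTV99}
D.~Bertsimas, C.~Teo, and R.~Vohra.
On dependent randomized rounding algorithms.
\emph{Operations Research Letters}, 24:105--114, 1999.

\bibitem[EW20]{EW20}
F.~Eisenbrand and R.~Weismantel.
Proximity results and faster algorithms for integer programming using the Steinitz lemma.
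\emph{ACM Transactions on Algorithms}, 16(1), 2020. arXiv:1707.00481.

\bibitem[FT87]{FT87}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem[HM85]{HM85}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{Journal of the ACM}, 32(1):130--136, 1985.

\bibitem[Pap81]{Pap81}
C.~H. Papadimitriou.
On the complexity of integer programming.
\emph{Journal of the ACM}, 28(4):765--768, 1981.

\bibitem[Pot91]{Pot91}
L.~Pottier.
Minimal solutions of linear Diophantine systems: bounds and algorithms.
In \emph{Proc. RTA}, LNCS 488, pages 162--173, 1991.

\bibitem[SB05]{SB05}
S.~A. Seshia and R.~E. Bryant.
Deciding quantifier-free Presburger formulas using parameterized solution bounds.
\emph{Logical Methods in Computer Science}, 1(2:6):1--26, 2005. arXiv:cs/0508044.

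\bibitem[Sch86]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[Ves08]{Ves08}
S.~I. Veselov.
Bounds for solution of linear Diophantine equations.
arXiv:0806.4966, 2008. Translation of a proof deposited at VINITI in 1993.

\bibitem[vzGS78]{GS78}
J.~von zur Gathen and M.~Sieveking.
A bound on solutions of linear integer equalities and inequalities.
\emph{Proc. Amer. Math. Soc.}, 72(1):155--158, 1978.

\end{thebibliography}

\end{document}
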